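\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the quantum obstruction]{A short proof of the quantum obstruction to purely cosmetic surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Detcherry showed that a knot in $S^3$ whose Jones polynomial differs from $1$ at $e^{2i\pi/5}$ can have purely cosmetic surgeries only along slopes $\pm\frac1{5k}$, and he gave a similar obstruction at every prime $r\geq5$. We reprove both results using the Kauffman bracket and Kirby calculus, without TQFT. As in the original proof, Hanselman's theorem provides the candidate slopes. We present every candidate surgery by the knot and one meridian, with a linking matrix of signature zero. At the fifth root of unity, the obstruction is then read off from a sum of four terms.
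\end{abstract}

\maketitle

\section{Introduction}

Let $E_K$ be the exterior of a knot $K\subset S^3$, and let $E_K(s)$ be its Dehn filling along the slope $s$. Two distinct slopes $s,s'$ are a \emph{purely cosmetic surgery pair} for $K$ when some homeomorphism from $E_K(s)$ to $E_K(s')$ preserves orientations. We then write $E_K(s)\simeq E_K(s')$. The study of such pairs is guided by a conjecture of Gordon \cite{Gor91}.

\begin{conjecture}\label{conj}
The unknot is the only knot in $S^3$ with a purely cosmetic surgery pair.
\end{conjecture}

Boyer and Lines \cite{BL90} found an obstruction in the Alexander polynomial, and Ichihara and Wu \cite{IW19} found one in the derivatives at $1$ of the Jones polynomial $J_K$. Using Heegaard Floer homology, Ni and Wu \cite{NW15} proved that the two slopes are opposite. Hanselman then narrowed the possibilities to the following list.

\begin{theorem}[{\cite[Theorem 2]{Han23}}]\label{thm:han}
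A purely cosmetic surgery pair of a non-trivial knot in $S^3$ is either $\{\pm2\}$ or $\{\pm\frac1k\}$ with $k$ a positive integer.
\end{theorem}

Detcherry tested the slopes of this list against the $\mathrm{SO}_3$ Witten--Reshetikhin--Turaev (WRT) invariants. Our purpose is to give a short proof of his two theorems. The main one concerns level $5$.

\begin{theorem}[{\cite[Theorem 1.4]{Det21}}]\label{thm:five}
Let $\{\pm s\}$ be a purely cosmetic surgery pair for a knot $K\subset S^3$. Then $J_K(e^{2i\pi/5})=1$, or $s=\pm\frac1{5k}$ for some integer $k$.
\end{theorem}

The second one involves the normalized colored Jones polynomials $J_{K,a}$, indexed so that $J_{K,1}=1$ and $J_{K,2}=J_K$.

\begin{theorem}[{\cite[Theorem 1.5]{Det21}}]\label{thm:prime}
Let $r=2m+1\geq5$ be a prime, let $\zeta$ be a primitive $r$-th root of unity, and put $[a]=\frac{\zeta^a-\zeta^{-a}}{\zeta-\zeta^{-1}}$. There is a set $F_r\subset\C^m$ of at most $\frac{r+1}2$ nonzero vectors with the following property. If a non-trivial knot $K$ has a purely cosmetic surgery pair that is not of the form $\{\pm\frac1{rk}\}$ with $k\in\Z$, then
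$$v_K=\bigl((-1)^{a-1}[a]\,J_{K,a}(\zeta^2)\bigr)_{1\leq a\leq m}$$
is orthogonal to some vector of $F_r$.
\end{theorem}

\begin{remark}
The arXiv statement in \cite{Det21} prints the colors in $v_K$ shifted by one. The vector above is the one treated in the proof given there.
\end{remark}

The original proof works in the TQFT of \cite{BHMV95}. It uses extended cobordisms, the quantum representation of the torus, and Maslov index computations that control the anomaly. It then obtains Theorem \ref{thm:five} from Theorem \ref{thm:prime} by a dimension count and a comparison with the unknot.

We avoid these steps by a choice of surgery presentation. Since $2=1+\frac11$, every positive slope in Theorem \ref{thm:han} has the form $n+\frac1k$. The surgeries of slopes $\pm(n+\frac1k)$ are presented by links $L_\pm$ made of $K$ and one meridian, and both linking matrices have one eigenvalue of each sign. So the unnormalized bracket sums $\Phi_r(L_\pm)$ can be compared directly, and no anomaly appears. At level $5$, each sum has four terms, and for all slopes of the list we find the single identity
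\begin{equation}\label{eq:key}
\Phi_5(L_+)-\Phi_5(L_-)=[2]^2\,(\theta^k-\theta^{-k})\,\bigl(J_K(\zeta^2)-1\bigr),
\end{equation}
where $\theta$ is a primitive fifth root of unity. Theorem \ref{thm:five} follows at once.

Like the original proof, ours uses Theorem \ref{thm:han} to list the slopes. The only other inputs are Kirby calculus and two textbook skein identities. In particular we do not assume the existence of the WRT invariants, since the invariance that we need takes only a few lines.

The invariants themselves are due to Reshetikhin and Turaev \cite{RT91} and, in the $\mathrm{SO}_3$ form, to Kirby and Melvin \cite{KM91}. Section \ref{sec:prelim} follows the skein approach of Lickorish \cite{Lic97} and of Blanchet, Habegger, Masbaum and Vogel \cite{BHMV92}, and we claim nothing new there. Kirby and Melvin already gave formulas for integer and $\frac1k$ surgeries, and related level $5$ to the ordinary Jones polynomial. The closest later work is that of Ichihara, Ito and Saito \cite[\S2]{IIS22}. They compute the invariant of a rational surgery from a chain of unknots, note that opposite slopes have conjugate coefficients, and apply this to chirally cosmetic surgeries. What we add is the uniform signature zero presentation and the resulting direct proofs, in particular \eqref{eq:key}.

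Much stronger statements have since been obtained by gauge theory. Daemi, Lidman and Miller Eismeier \cite{DLM24} exclude the pairs $\{\pm\frac1k\}$, and quote Theorem \ref{thm:five} for the remaining pair $\{\pm2\}$. A recent preprint \cite{OAI26}, which we have not checked, announces a proof of Conjecture \ref{conj} by a long argument with instantons and nonabelian monopoles. Neither work is used here.

Section \ref{sec:prelim} defines $\Phi_r$ and proves its invariance. Section \ref{sec:surgery} evaluates it on the links $L_\pm$, and Section \ref{sec:proofs} proves the two theorems, independently of each other.

\section{Preliminaries}\label{sec:prelim}

\subsection{The colored Kauffman bracket}

Let $r=2m+1$, $\zeta$ and $[a]$ be as in Theorem \ref{thm:prime}. Let $\xi$ be the $r$-th root of unity with $\xi^2=\zeta$, and put $\theta_a=\xi^{a^2-1}$. Both $[a]$ and $\theta_a$ depend only on $a$ modulo $r$. The number $[a]$ is real, is odd in $a$, and vanishes exactly when $r\mid a$.

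We evaluate the Kauffman bracket of framed links at $A=-\xi$, with the empty link having value $1$. The skein module of the solid torus is $\C[z]$, where $z^d$ stands for $d$ parallel copies of the core. To color a component of a framed link by a polynomial is to insert that polynomial in a tubular neighborhood of the component. We use the basis $e_1,e_2,\dots$ of $\C[z]$ defined by
$$e_a(-x-x^{-1})=\frac{x^a-x^{-a}}{x-x^{-1}}.$$
Up to sign, these are the Chebyshev polynomials. They satisfy the following identities in the skein module, which hold over $\Z[A^{\pm1}]$ and hence at our root of unity; see \cite[Chapters 13 and 14]{Lic97} or \cite{BHMV92}.
\begin{itemize}
\item[(T)] A positive full twist of the solid torus multiplies $e_a$ by $(-A)^{a^2-1}=\theta_a$.
\item[(M)] Encircling the solid torus by a $0$-framed meridian multiplies $e_a$ by $-A^{2a}-A^{-2a}=-\zeta^a-\zeta^{-a}$.
\end{itemize}

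By the definition of the colored Jones polynomials, a $0$-framed knot $K$ colored by $e_a$ has bracket $[a]J_a$, where $J_a=J_{K,a}(\zeta^2)$. For the unknot, $J_a=1$ for all $a$. (The opposite convention for the variable conjugates every $J_a$. This affects neither theorem, as our vectors in $F_r$ will be real.)

By (M), a $0$-framed meridian colored by $e_b$ multiplies $e_a$ by $e_b(-\zeta^a-\zeta^{-a})$, and we have $[a]\,e_b(-\zeta^a-\zeta^{-a})=[ab]$. Now give $K$ the framing $n$ and the color $e_a$, and give its meridian the framing $l$ and the color $e_b$. By (T), the bracket of this link is
\begin{equation}\label{eq:hopf}
\theta_a^{\,n}\,\theta_b^{\,l}\,[ab]\,J_a .
\end{equation}

\subsection{An invariant of surgery presentations}

For a framed link $L$, let $\Phi_r(L)$ be the bracket of $L$ with every component colored by $\omega=\sum_{b=1}^m[b]e_b$. Coloring a meridian of framing $-k$ by $\omega$ in \eqref{eq:hopf} produces the sum
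$$H_k(a)=\sum_{b=1}^m\theta_b^{-k}\,[b]\,[ab].$$

\begin{lemma}\label{lem:square}
If $kk^*\equiv1\pmod r$, there is a constant $g_k\neq0$ such that $H_k(a)=g_k\,\theta_a^{k^*}[k^*a]$ for all integers $a$.
\end{lemma}

\begin{proof}
Put $G(u)=\sum_{b\in\Z/r\Z}\xi^{-kb^2+2ub}$. Completing the square gives $G(u)=\xi^{k^*u^2}G(0)$. Since $\sum_{u\in\Z/r\Z}G(u)=r$, it follows that $G(0)\neq0$.

The summand of $H_k(a)$ is even in $b$ and vanishes at $b=0$, so $H_k(a)$ is half of the same sum taken over $\Z/r\Z$. Expanding $[b][ab]$, with $\delta=\xi^2-\xi^{-2}$, we get
$$H_k(a)=\frac{\xi^k}{\delta^2}\bigl(G(a+1)-G(a-1)\bigr)=\frac{\xi^{k+2k^*}G(0)}{\delta}\;\theta_a^{k^*}[k^*a].\qedhere$$
\end{proof}

For $\varepsilon=\pm1$, taking $k=k^*=-\varepsilon$ gives a constant $c_\varepsilon\neq0$ such that
\begin{equation}\label{eq:blow}
H_{-\varepsilon}(a)=c_\varepsilon\,\theta_a^{-\varepsilon}\,[a]\qquad\text{for all }a.
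\end{equation}

\begin{remark}
For Theorem \ref{thm:five} we need only \eqref{eq:blow} with $r=5$, which can also be checked by hand. Both sides are odd and $5$-periodic in $a$, so the cases $a=1,2$ suffice. Put $\theta=\xi^3$, so that $[2]=\theta+\theta^{-1}$ and $[4]=-1$. The case $a=1$ defines $c_\varepsilon=1+[2]^2\theta^\varepsilon$, which is not real and so not zero. The case $a=2$ reduces to $[2]^2+[2]=1$, which is $1+\theta+\dots+\theta^4=0$.
\end{remark}

Let $p_{+1}(L)$ and $p_{-1}(L)$ be the numbers of positive and negative eigenvalues of the linking matrix of $L$.

\begin{proposition}\label{prop:inv}
Suppose that surgeries on the framed links $L$ and $L'$ give the same oriented manifold, and that $p_\varepsilon(L)=p_\varepsilon(L')$ for $\varepsilon=\pm1$. Then $\Phi_r(L)=\Phi_r(L')$.
\end{proposition}

\begin{proof}
By the theorem of Kirby, in the form of Fenn and Rourke \cite{Kir78,FR79}, two presentations of the same oriented manifold are related by isotopies, blow-downs and their inverses. A blow-down deletes an unknotted component $U$ of framing $\varepsilon=\pm1$ and applies $-\varepsilon$ full twists to the complementary solid torus $V$. It lowers $p_\varepsilon$ by one and preserves $p_{-\varepsilon}$.

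The other components, colored by $\omega$, give an element $\sum_a x_ae_a$ of the skein module of $V$, and $U$ is a meridian of $V$. Before the move, $\Phi_r$ equals $\sum_ax_aH_{-\varepsilon}(a)$, by \eqref{eq:hopf} for the unknot. After the move it equals $\sum_ax_a\theta_a^{-\varepsilon}[a]$, by (T). So by \eqref{eq:blow} the move divides $\Phi_r$ by $c_\varepsilon$. Hence $c_{+1}^{-p_{+1}(L)}c_{-1}^{-p_{-1}(L)}\Phi_r(L)$ depends only on the oriented manifold, and the claim follows.
\end{proof}

\section{Surgery formulas for $\Phi_r$}\label{sec:surgery}

Write each positive slope of Theorem \ref{thm:han} as $s=n+\frac1k$, where
\begin{equation}\label{eq:slopes}
n=0\ \text{ and }\ k\geq1,\qquad\text{or}\qquad n=k=1.
\end{equation}
Let $L_\pm$ consist of $K$ with framing $\pm n$ and a meridian of $K$ with framing $\mp k$. Put $w_a(s)=\theta_a^{\,n}H_k(a)$, a number that does not depend on $K$.

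\begin{proposition}\label{prop:surgery}
We have
$$\Phi_r(L_+)-\Phi_r(L_-)=2i\sum_{a=1}^m\im\bigl(w_a(s)\bigr)\,[a]\,J_a,$$
and this number vanishes if $E_K(s)\simeq E_K(-s)$.
\end{proposition}

\begin{proof}
By \eqref{eq:hopf}, $\Phi_r(L_+)=\sum_{a=1}^m w_a(s)[a]J_a$. Passing to $L_-$ changes the signs of $n$ and $k$. This conjugates each $w_a(s)$, because $|\theta_a|=1$ and the quantum integers are real. The formula follows.

By the slam-dunk move \cite[\S5.3]{GS99}, surgery on $L_\pm$ gives $E_K(\pm(n+\frac1k))$. Both linking matrices are $2\times2$ with determinant $-nk-1<0$, so each has one positive and one negative eigenvalue. If $E_K(s)\simeq E_K(-s)$, Proposition \ref{prop:inv} therefore gives $\Phi_r(L_+)=\Phi_r(L_-)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{definition}
For $s$ as in \eqref{eq:slopes}, let $f_s=\bigl((-1)^{a-1}\im w_a(s)\bigr)_{1\leq a\leq m}\in\R^m$. We set
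$$F_r=\{f_2\}\cup\{f_{1/k}\mid 1\leq k\leq m\}.$$
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
The set $F_r$ has at most $m+1=\frac{r+1}2$ elements. To see that they are nonzero, let $s=n+\frac1k$ be as in \eqref{eq:slopes} with $r\nmid k$. By Lemma \ref{lem:square}, $w_1(s)=g_k[k^*]\neq0$ and
$$\frac{w_2(s)}{w_1(s)}=\xi^{3(n+k^*)}\,\frac{[2k^*]}{[k^*]}.$$
Modulo $r$, the exponent is $3k^*$ or $6$, which is nonzero. As $r$ is odd, the ratio is not real. So $w_1(s)$ and $w_2(s)$ are not both real, and $f_s\neq0$.

Now let $K$ be as in the statement. By Theorem \ref{thm:han}, its pair is $\{\pm s\}$ with $s=2$, or with $s=\frac1k$ and $r\nmid k$. Proposition \ref{prop:surgery} says that $v_K$ is orthogonal to $f_s$. If $s=2$, we are done. Otherwise $k\equiv\pm l\pmod r$ for some $1\leq l\leq m$. Then $H_k$ is $H_l$ or its conjugate, so $f_s=\pm f_{1/l}$ and $v_K$ is orthogonal to $f_{1/l}\in F_r$.
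\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
The unknot has $J_K=1$, so assume that $K$ is non-trivial. By Theorem \ref{thm:han}, we may take $s=n+\frac1k$ as in \eqref{eq:slopes}. Let $r=5$, choose $\zeta$ with $\zeta^2=e^{2i\pi/5}$, and put $\theta=\theta_2=\xi^3$, a primitive fifth root of unity. Since $m=2$ and $[4]=-1$, the definition of $w_a$ gives
$$w_1(s)=1+[2]^2\,\theta^{-k},\qquad w_2(s)=[2]\,(\theta^n-\theta^{n-k}).$$
In the two cases of \eqref{eq:slopes}, the difference $\theta^n-\theta^{n-k}$ is $1-\theta^{-k}$ or $\theta-1$. In both cases its imaginary part is $\im\theta^k$. Proposition \ref{prop:surgery} therefore gives \eqref{eq:key}, together with its vanishing:
$$0=\Phi_5(L_+)-\Phi_5(L_-)=[2]^2\,(\theta^k-\theta^{-k})\,\bigl(J_K(e^{2i\pi/5})-1\bigr).$$
As $[2]\neq0$, either $J_K(e^{2i\pi/5})=1$ or $5\mid k$. In the second case $k\neq1$, so $n=0$ and $s=\frac1k$ has the required form.
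\end{proof}

\end{document}
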